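\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}^{m,2}([0,1])}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact rates of convergence for M-type smoothing splines\\ with arbitrary error distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M-type smoothing splines are known to converge at the least-squares rate when the expected score has a positive derivative at the origin and further regularity conditions hold. We determine their rate without these conditions. For every convex Lipschitz loss, every non-degenerate error distribution and all smoothing parameters down to the interpolation scale, we find the exact order of the $\mathcal L^2$ error over a Sobolev ball. The error density may vanish, be unbounded or fail to exist. The same formula holds for non-Lipschitz losses whose score has $2(2m)+1=4m+1$ moments, where $m$ is the order of the penalty, and this exponent cannot be lowered. For scores of finite variance we show that the spline attains the least-squares rate if and only if the corresponding M-estimator of location is root-$n$ consistent. We also extend the known upper bound to dependent errors, including errors with long memory. All upper bounds follow from one deterministic pointwise inequality.
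\end{abstract}

\section{Introduction}

Suppose that responses are recorded at fixed points $0\le t_1\le\dots\le t_n\le1$ according to
\[
Y_i=f_o(t_i)+\epsilon_i,\qquad(i=1,\dots,n),
\]
where $f_o$ belongs to the Sobolev space $\W$ for an integer $m\ge1$. Given a convex loss $\rho$ and $\lambda>0$, the M-type smoothing spline of \citet{Huber} is a minimizer $\widehat f_n$ over $\W$ of
\begin{equation}\label{eq:def}
\frac1n\sum_{i=1}^n\rho\bigl(Y_i-f(t_i)\bigr)+\lambda\|f^{(m)}\|_2^2 .
\end{equation}
Least-squares, Huber, quantile and expectile splines are all of this form.

Rates of convergence were obtained by \citet{Cox} for smooth losses, by \citet{vdG} for Lipschitz losses and by \citet{EL} for the absolute loss. Our point of departure is the general result of \citet[Theorem 2]{K20}. With $\|f\|_{m,\lambda}^2=\|f\|_2^2+\lambda\|f^{(m)}\|_2^2$, it states that some sequence of minimizers satisfies
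\begin{equation}\label{eq:LS}
\|\widehat f_n-f_o\|_{m,\lambda}^2=O_P\bigl(\lambda+(n\lambda^{1/2m})^{-1}\bigr)
\end{equation}
if $\lambda\to0$, $n\lambda^{3/2m-1/4m^2}\to\infty$, the errors are independent and identically distributed (i.i.d.), and the following conditions hold.
\begin{itemize}
\item[(A1)] $\rho$ is convex, with subgradient $\psi$.
\item[(A2)] $|\psi(x+y)-\psi(x)|$ is bounded uniformly in $x\in\mathbb R$ and small $|y|$.
\item[(A3)] $\E|\psi(\epsilon_1+t)-\psi(\epsilon_1)|^2=O(|t|)$ as $t\to0$.
\item[(A4)] $\E\psi(\epsilon_1)^2<\infty$, $\E\psi(\epsilon_1)=0$ and $\E\psi(\epsilon_1+t)=\xi t+o(t)$ for some $\xi>0$.
\item[(A5)] $|n^{-1}\sum_if(t_i)-\int_0^1f|\le M_3n^{-1}\int_0^1|f'|$ for all absolutely continuous $f$.
\end{itemize}
The recent theory of \citet{K26}, for reproducing kernel Hilbert spaces and random designs, dispenses with (A3) but retains (A2), (A4) and independence.

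For the quantile loss, (A4) asks for a finite positive density at the quantile. It thus excludes discrete errors and densities with a zero or a pole there. In parametric models such errors are known to change the rate \citep{Knight,Ferger}. The closest nonparametric work that we know is that of \citet{SC}. They prove upper bounds for clipped kernel quantile estimators when the responses are bounded and the distribution function grows at least like a power near the quantile.

We improve on \eqref{eq:LS} in three ways. Theorem~\ref{T1} replaces it by matching upper and lower bounds for the $\mathcal L^2$ error, which for Lipschitz losses require no regularity of the error distribution. Theorem~\ref{T2} gives a necessary and sufficient condition for \eqref{eq:LS} itself. Theorem~\ref{T3} removes independence.

The upper bounds rest on a deterministic inequality that controls $|\widehat f_n(x)-f_o(x)|$ through local averages of only three sequences, $\psi(\epsilon_i)$ and $\psi(\epsilon_i\pm a)$. Deterministic pointwise bounds for total variation denoising were derived from min--max formulas by \citet{Ch} and \citet{GC}. We argue instead by a local energy inequality and an induction from large to small scales. This scheme is borrowed from elliptic regularity theory and homogenization \citep{Gia,AL}.

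\section{Main results: exact rates and necessary and sufficient conditions}

Throughout, $\lambda=\lambda_n$ is non-random, $h=\lambda^{1/2m}$, and $\widehat f_n$ is any minimizer of \eqref{eq:def} that is a measurable function of the data. We write $\mathcal B=\{f\in\W:\|f^{(m)}\|_2\le1\}$. Our conditions are the following.
\begin{itemize}
\item[(C1)] $\rho:\mathbb R\to\mathbb R$ is convex, $\rho(x)\to\infty$ as $|x|\to\infty$, and $\psi$ is a fixed choice of subgradient.
\item[(C2)] There is $D\ge1$ such that, for all $n$, every interval $I\subset[0,1]$ of length $|I|\ge D/n$ contains between $n|I|/D$ and $Dn|I|$ design points.
\item[(C3)] The errors are i.i.d., $\E\psi(\epsilon_1)=0$ and $\Pr\{\rho(\epsilon_1)>\min\rho\}>0$.
\end{itemize}

Under (C1) and (C2) a minimizer exists for all large $n$. Condition (C2) follows from (A5), with $D=\max(2,4M_3)$, by approximating indicators of intervals; it also admits non-uniform designs. The centering in (C3) identifies $f_o$. For a Lipschitz loss it holds for some choice of $\psi$ exactly when $0$ minimizes $t\mapsto\E\{\rho(\epsilon_1+t)-\rho(\epsilon_1)\}$, so every distribution satisfies it after a shift. The last part of (C3) excludes errors that the loss does not register, and it is not used in any upper bound.

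The error distribution enters the rate only through the nonnegative, nondecreasing function
\[
\mu(a)=\min\bigl\{\E\psi(\epsilon_1+a),\,-\E\psi(\epsilon_1-a)\bigr\},\qquad a>0 .
\]
Define
\begin{align}
\delta&=\inf\bigl\{a>0:\ n^{2m}\lambda\,a\,\mu(a)^{4m-1}\ge1\bigr\},\label{eq:delta}\\
\beta&=\sup\bigl\{b\,\ell^{1/2}:\ 0<\ell\le1,\ \ 0<b\le\ell^{m-1/2},\ \ \ell\,b\,\mu(b)\le\lambda\bigr\}.\label{eq:beta}
\end{align}
These play the roles of standard deviation and bias. Informally, a perturbation of height $a$ and width $r$ is driven by an average score of size $(nr)^{-1/2}$. The loss resists it with strength $\mu(a)$ and the penalty with strength $\lambda ar^{-2m}$. Equating the three quantities gives \eqref{eq:delta}. In \eqref{eq:beta}, a member of $\mathcal B$ with height $b$ on a set of length $\ell$ costs about $\ell b\mu(b)$ to ignore and up to $\lambda$ to fit.

\begin{theorem}\label{T1}
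Assume (C1)--(C3) and $\E|\psi(\epsilon_1+t)|^{4m+1}<\infty$ for all $t$, which is automatic if $\rho$ is Lipschitz. Let $\lambda\to0$ and $n\lambda^{1/2m}\ge1$.
\begin{itemize}
\item[(a)] Uniformly in $f_o\in\mathcal B$, $\ \|\widehat f_n-f_o\|_2=O_P(\delta+\beta)$.
\item[(b)] There is $c>0$ such that, for all large $n$, $\ \sup_{f_o\in\mathcal B}\Pr\{\|\widehat f_n-f_o\|_2\ge c(\delta+\beta)\}\ge c$.
\end{itemize}
\end{theorem}

No continuity, positivity or regular variation of $\mu$ is assumed. When $\mu$ behaves like a power, the rate is explicit and changes form at the classical exponent.

\begin{cor}\label{Cor}
Under the conditions of Theorem~\ref{T1}, let $\mu(a)\asymp a^\alpha$ as $a\to0$, with $\alpha\ge0$. Then
\[
\delta\asymp(n^{2m}\lambda)^{-1/\{1+(4m-1)\alpha\}},\qquad
\beta\asymp\begin{cases}\lambda^{1/(1+\alpha)},&\alpha\ge1,\\ \lambda^{2m/\{2m+1+(2m-1)\alpha\}},&\alpha\le1.\end{cases}
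\]
With the best choice of $\lambda$, the exact order of $\|\widehat f_n-f_o\|_2$ over $\mathcal B$ is
\[
n^{-m/(2m\alpha+1)}\quad\text{if }\alpha\ge1,\qquad\qquad n^{-4m^2/\{4m+1+(8m^2-1)\alpha\}}\quad\text{if }\alpha\le1 .
\]
\end{cor}

Example 1 (Regular errors). Under (A4) we have $\alpha=1$ and $\delta^2+\beta^2\asymp\lambda+(n\lambda^{1/2m})^{-1}$. This is the least-squares rate, now for all $n\lambda^{1/2m}\ge1$.

Example 2 (Quantile splines). For the check loss of level $\tau$ and an error distribution function $F$, we have $\mu(a)=\min\{\tau-F(-a),F(a)-\tau\}$ whenever $F$ is continuous at $\pm a$. A density of order $|x|^{\alpha-1}$ near zero gives the exponent $\alpha$, and an atom with $F(0-)<\tau<F(0)$ gives $\alpha=0$. The best-tuned cubic spline therefore has error $n^{-2/9}$ if the density vanishes linearly, $n^{-2/5}$ in the regular case and $n^{-16/9}$ at such an atom.

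In the setting of Example 2, with Sobolev smoothness $m$, the bounds of \citet{SC} for their estimator are in $\mathcal L^{1+\alpha}$. For $\alpha\ge1$ they have the order $n^{-m/(2m\alpha+1)}$ found above. For $\alpha<1$ they have order $n^{-2m/\{(2m+1)(1+\alpha)\}}$, and Corollary~\ref{Cor} gives a strictly faster rate in a stronger norm.

We return to \eqref{eq:LS}, without assuming higher moments. The next theorem supposes that at least one of two conditions holds. Both are implied by (A4).

\begin{theorem}\label{T2}
Assume (C1)--(C3), and that either $\E\psi(\epsilon_1)^2<\infty$ or $\E\psi(\epsilon_1+t)=O(|t|)$ as $t\to0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] The bound \eqref{eq:LS} holds for every $f_o\in\W$ and every sequence of minimizers, whenever $\lambda\to0$ and $\liminf n\lambda^{1/m}>0$.
\item[(ii)] The bound \eqref{eq:LS} holds for $f_o=0$, $\lambda=n^{-2m/(2m+1)}$ and some sequence of minimizers.
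\item[(iii)] Some sequence of minimizers of $\theta\mapsto\sum_{i=1}^n\rho(\epsilon_i-\theta)$ is $O_P(n^{-1/2})$.
\item[(iv)] $\E\psi(\epsilon_1)^2<\infty$ and
\begin{equation}\label{eq:crit}
\liminf_{t\to0}\frac1{|t|}\,\E\min\Bigl\{|\psi(\epsilon_1+t)-\psi(\epsilon_1)|,\frac1{|t|}\Bigr\}>0 .
\end{equation}
\end{itemize}
\end{theorem}

If the increment $\Delta=|\psi(\epsilon_1+t)-\psi(\epsilon_1)|$ is square integrable for small $|t|$, dominated convergence gives $\E(\Delta-1/|t|)_+\le|t|\,\E(\Delta^2;\Delta>1/|t|)=o(|t|)$. Then \eqref{eq:crit} reduces to $\liminf_{a\to0}\mu(a)/a>0$. In particular, either one of (A2) and (A3) can be deleted from the hypotheses of \eqref{eq:LS}, and the derivative in (A4) need not exist. The range of $\lambda$ is also wider, since $1/m<3/2m-1/4m^2$.

Neither the exponent $4m+1$ in Theorem~\ref{T1} nor the exponent $1/m$ in Theorem~\ref{T2} can be lowered. This follows from the next result, on taking $\vartheta=0$ and on letting $p\downarrow2$, respectively.

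\begin{prop}\label{P}
Let $2<p<4m+1$, $t_i=i/n$, $f_o=0$ and $\psi(x)=\sign(x)\log(1+|x|)$. Let the errors be i.i.d.\ and symmetric, with $\Pr\{|\psi(\epsilon_1)|>y\}=y^{-p}$ for $y\ge1$. Then (A1)--(A5) hold and each $\psi(\epsilon_1+t)$ has all moments of order less than $p$. However, if $n\lambda^{1/2m}=n^\vartheta$ with $0\le\vartheta<(4m+1-p)/\{p(4m-1)\}$, then
\[
\|\widehat f_n-f_o\|_2^2\big/\bigl\{\lambda+(n\lambda^{1/2m})^{-1}\bigr\}\to\infty\quad\text{in probability.}
\]
\end{prop}

Lastly, we allow errors that are neither independent nor identically distributed. Condition (C3) is replaced by a condition on means and variances alone.
\begin{itemize}
\item[(C3$'$)] There are $\gamma\in(0,1]$ and $\nu,\kappa,\xi,M>0$ such that, for all $n$, all $i$, all $|t|\le\kappa$ and all sets $J$ of consecutive indices, $\E\psi(\epsilon_i)=0$, $\ t\,\E\psi(\epsilon_i+t)\ge\xi t^2$, and
\[
\Var\sum_{i\in J}\psi(\epsilon_i)\le M|J|^{2-\gamma},\qquad
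\Var\sum_{i\in J}\{\psi(\epsilon_i+t)-\psi(\epsilon_i)\}\le M|t|^\nu|J|^{2-\gamma}.
\]
\end{itemize}

\begin{theorem}\label{T3}
Assume (C1), (C2), (C3$'$), $\lambda\to0$ and $\liminf h(nh)^\gamma>0$. Then, for every $f_o\in\W$,
\[
\|\widehat f_n-f_o\|_{m,\lambda}^2=O_P\bigl(\lambda+(n\lambda^{1/2m})^{-\gamma}\bigr).
\]
\end{theorem}

For identically distributed errors satisfying (A3) and (A4), pairwise independence already gives (C3$'$) with $\gamma=\nu=1$. Thus Theorem~\ref{T3} contains the theorem of \citet{K20}. Suppose instead that $\epsilon_i=G(X_i)$ for a stationary Gaussian sequence whose correlation at lag $j$ is $O(j^{-\gamma})$, with $\gamma<1$. Functions of two jointly Gaussian variables are no more correlated than the variables themselves, so (A3) and (A4) again imply (C3$'$). The choice $\lambda\asymp n^{-2m\gamma/(2m+\gamma)}$ then gives a squared error $O_P(n^{-2m\gamma/(2m+\gamma)})$. This is the familiar optimal rate under long-memory Gaussian noise \citep{HH,Wang}, and for bounded $\psi$ it requires no moments of the errors.

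\section{Concluding remarks}

For convex Lipschitz losses and i.i.d.\ errors, Theorem~\ref{T1} reduces the worst-case $\mathcal L^2$ rate of the smoothing spline to a calculation with the single function $\mu$. The rates are those of the estimator, and we do not claim that they are minimax when (A4) fails. Two questions are left open. The first is the exact rate for unbounded scores with fewer than $4m+1$ moments, where Proposition~\ref{P} shows that $\delta+\beta$ is no longer the answer in general. The second is the selection of $\lambda$ from the data, since by Corollary~\ref{Cor} even the order of the best $\lambda$ depends on the error distribution.

\section*{Appendix: Proofs}

The letters $c,C$ denote positive constants that do not depend on $n$, $\lambda$, or the point, radius and level under consideration. Put
\[
g=f_o-\widehat f_n,\qquad g_i=g(t_i),\qquad z_i=\psi(\epsilon_i),\qquad \Delta_i^\pm(a)=\pm\{\psi(\epsilon_i\pm a)-\psi(\epsilon_i)\}\ge0 .
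\]
By the subgradient condition for \eqref{eq:def}, there are $\zeta_i\in\partial\rho(\epsilon_i+g_i)$ such that
\begin{equation}\label{eq:EL}
\frac1n\sum_{i=1}^n\zeta_iv(t_i)+2\lambda\int_0^1g^{(m)}v^{(m)}=2\lambda\int_0^1f_o^{(m)}v^{(m)}\qquad\text{for all }v\in\W .
\end{equation}

For $x\in[0,1]$ and $0<r\le1$ let $I_r=[x-r,x+r]\cap[0,1]$, so that $r\le|I_r|\le2r$. We call $r$ dyadic if $r\in\{1,1/2,1/4,\dots\}$. Suppressing $x$ from the notation, define
\begin{align*}
P_r&=\frac1{nr}\sum_{t_i\in I_r}|g_i|,& Q_r&=r^{m-1/2}\|g^{(m)}\|_{2,I_r},\\
L_r&=\max_{0\le j<m}r^j\|g^{(j)}\|_{\infty,I_r},& A_r&=r^{m-1/2}\|f_o^{(m)}\|_{2,I_r}.
\end{align*}
By Fubini's theorem,
\begin{equation}\label{eq:Fub}
\int_0^1A_r(x)^2\,dx\le2r^{2m}\|f_o^{(m)}\|_2^2 .
\end{equation}
For $X\in\mathbb R^n$ let $S(t)=\sum_{t_i\in I_r,\,t_i\le t}X_i$ and
\[
N_r(X)=\frac1{nr}\Bigl\{|S(1)|+\Bigl(\frac1r\int_{I_r}S(t)^2dt\Bigr)^{1/2}\Bigr\},\qquad
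N_w^*(X)=\max_{r\text{ dyadic},\ r\ge w}N_r(X).
\]
Summation by parts gives
\begin{equation}\label{eq:parts}
\Bigl|\frac1{nr}\sum_{t_i\in I_r}X_iv(t_i)\Bigr|\le N_r(X)\bigl(\|v\|_{\infty,I_r}+r^{1/2}\|v'\|_{2,I_r}\bigr).
\end{equation}
Fix a smooth $\omega:\mathbb R\to[0,1]$ that equals $1$ on $[-1/4,1/4]$ and is supported in $(-1/2,1/2)$. The cut-off $\chi(t)=\omega\{(t-x)/(2r)\}$ equals $1$ on $I_{r/2}$ and vanishes on $[0,1]\setminus I_r$.

\subsection*{A deterministic pointwise bound}

\begin{lemma}\label{L1}
Assume (C1) and (C2). There are $c_0\in(0,1)$ and $C_0\ge D$, depending only on $m$ and $D$, with the following property. Let $x\in[0,1]$, let $a,\bar\mu>0$, let $w\ge C_0/n$ be dyadic, and let $e^\pm\in\mathbb R^n$ satisfy $\bar\mu+e_i^\pm\le\Delta_i^\pm(a)$ for all $i$. Suppose that, for every dyadic $r\ge w$,
\begin{align}
\lambda\max(a,A_r)&\le c_0\bar\mu r^{2m},\label{eq:H1}\\
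N_r(z)+N_r(e^+)+N_r(e^-)&\le c_0\bar\mu.\label{eq:H2}
\end{align}
Then $\|g\|_{\infty,I_w}\le\bar\mu w^{2m}/\lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: interpolation.} Let $0<s\le1$ and $nrs\ge4m^2D$. Given $t\in I_r$, take an interval $J\subset I_r$ of length $sr$ containing $t$, and let $\pi$ be the Taylor polynomial of $g$ at $t$ of degree $m-1$. On $J$ we have $|g-\pi|\le s^{m-1/2}Q_r$. By Markov's inequality for polynomials, $|\pi|\ge\|\pi\|_{\infty,J}/2$ on a subinterval of length $sr/(4m^2)$. Averaging over the design points in it and using (C2), we get $\|\pi\|_{\infty,J}\le C(P_r/s+s^{m-1/2}Q_r)$. Markov's inequality also gives $r^j|g^{(j)}(t)|=r^j|\pi^{(j)}(t)|\le Cs^{-j}\|\pi\|_{\infty,J}$ for $j<m$. Hence $L_r\le C(s^{-m}P_r+s^{1/2}Q_r)$. It follows that for each $\theta\in(0,1)$ there are $K$ and $C_0\ge D$ such that
\begin{equation}\label{eq:interp}
L_r\le\theta(KP_r+Q_r)\qquad\text{whenever }nr\ge C_0 .
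\end{equation}

\emph{Step 2: a local energy inequality.} By monotonicity of $\partial\rho$, we always have $(\zeta_i-z_i)g_i\ge0$, and $\pm(\zeta_i-z_i)\ge\Delta_i^\pm(a)$ when $\pm g_i>a$. Therefore
\begin{equation}\label{eq:minor}
\zeta_ig_i\ge\bar\mu(|g_i|-a)_++z_ig_i+e_i^+(g_i-a)_++e_i^-(-g_i-a)_+ .
\end{equation}
Let $r\ge2w$, take $v=\chi g$ in \eqref{eq:EL}, divide by $r$ and insert \eqref{eq:minor}. For each of the three functions $\chi g$ and $\chi\cdot(\pm g-a)_+$, the bracket on the right of \eqref{eq:parts} is at most $C(L_r+Q_r)$. By Leibniz's rule, $|v^{(m)}-\chi g^{(m)}|\le Cr^{-m}L_r$ on $I_r$. Write $N_r$ for the left side of \eqref{eq:H2}. The Schwarz inequality and (C2) now yield
\begin{equation}\label{eq:energy}
\bar\mu P_{r/2}+\frac{\lambda}{r^{2m}}Q_{r/2}^2\le C_1\Bigl[\bar\mu a+N_r(L_r+Q_r)+\frac{\lambda}{r^{2m}}\bigl\{L_rQ_r+A_r(L_r+Q_r)\bigr\}\Bigr].
\end{equation}
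With $v=g$ there is no cut-off term, and we obtain
\begin{equation}\label{eq:top}
\bar\mu P_1+\lambda Q_1^2\le C_1\bigl[\bar\mu a+N_1(L_1+Q_1)+\lambda A_1Q_1\bigr].
\end{equation}
Here $C_1$ depends only on $m$ and $D$.

\emph{Step 3: induction over scales.} Choose $\theta\in(0,1)$ with $4^m(2C_1\theta)^{1/2}\le1/2$; this fixes $K$ and $C_0$. Next choose $u_*\in(0,1)$ with $4^m\cdot2C_1K\theta u_*\le1/2$. Put
\[
T_r=\bar\mu r^{2m}/\lambda,\qquad u_r=(KP_r+Q_r)/T_r .
\]
We claim that $u_r\le u_*$ for all dyadic $r\ge w$, provided $c_0$ is small enough.

Dividing \eqref{eq:top} by $\bar\mu T_1$ and using \eqref{eq:H1}--\eqref{eq:interp} gives $P_1/T_1+(Q_1/T_1)^2\le C_1c_0(1+3u_1)$. Hence
\[
u_1\le\{KC_1c_0+(C_1c_0)^{1/2}\}(1+3u_1),
\]
so $u_1\le u_*$ for small $c_0$. Suppose now that $u_r\le u_*$ and $r\ge2w$. Dividing \eqref{eq:energy} by $\bar\mu T_r$ gives
\[
\frac{P_{r/2}}{T_r}+\Bigl(\frac{Q_{r/2}}{T_r}\Bigr)^2\le C_1(5c_0+\theta u_*^2)\le2C_1\theta u_*^2,
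\]
provided $5c_0\le\theta u_*^2$. Since $T_r=4^mT_{r/2}$,
\[
u_{r/2}\le4^m\bigl\{2C_1K\theta u_*^2+(2C_1\theta)^{1/2}u_*\bigr\}\le u_* .
\]
This proves the claim. By \eqref{eq:interp}, $\|g\|_{\infty,I_w}\le L_w\le T_w$.
\end{proof}

For independent errors, \eqref{eq:H2} will be checked with the following maximal inequality of Fuk--Nagaev type.

\begin{lemma}\label{L2}
Assume (C2). Let the $X_i$ be i.i.d.\ with mean zero, let $w$ be dyadic with $k=nw\ge D$, and let $q\ge2$. Then, for all $\eta>0$,
\[
\Pr\{N_w^*(X)>\eta\}\le C_{q,D}\Bigl[\Bigl(\frac{\E X_1^2}{k\eta^2}\Bigr)^{q/2}+\frac1\eta\,\E\Bigl\{|X_1|\min\Bigl(1,\frac{|X_1|}{k\eta}\Bigr)^{q-1}\Bigr\}\Bigr].
\]
\end{lemma}

\begin{proof}
Each $S(t)$ in the definition of $N_r(X)$ is a sum or difference of two partial sums that start at $x$, run to the left or right, and have at most $2Dnr$ terms. It therefore suffices to prove the bound for $V=\sup_j|S_j|/\max(j,k)$, where $S_j=X_1+\dots+X_j$ for an infinite i.i.d.\ sequence and $k$ has been rounded up to an integer. Doob's inequality for the martingale $(S_j)_{j\le k}$ and the reversed martingale $(S_j/j)_{j\ge k}$ gives $\Pr(V>\eta)\le2(k\eta)^{-p}\E|S_k|^p$ for $p\ge1$. Split $X_i$ according to whether $|X_i|\le k\eta$, and center both parts. For the large part take $p=1$. For the small part take $p=q$ and use Rosenthal's inequality, which bounds the $q$th moment of its sum by $C_q\{(k\E X_1^2)^{q/2}+k\E(|X_1|^q;|X_1|\le k\eta)\}$.
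\end{proof}

\subsection*{Proof of Theorem~\ref{T1}(a)}

Call $(b,\ell)$ \emph{feasible} if it satisfies the constraints in \eqref{eq:beta}. By (C1) and monotone convergence, $\mu(a)>0$ for large $a$. Fix $a_1\ge2$ with $(a_1/2)\mu(a_1/2)^{4m-1}\ge1$. Since $n^{2m}\lambda\ge1$, we have $0<2\delta\le a_1$. With $\mu_0=\mu(2\delta)$ and $\mu_1=\mu(a_1)$,
\begin{equation}\label{eq:mu0}
2\delta\,n^{2m}\lambda\,\mu_0^{4m-1}\ge1,\qquad0<\mu_0\le\mu_1 .
\end{equation}
At level $a$ we apply Lemma~\ref{L1} with
\[
\bar\mu=\mu(a\wedge a_1),\qquad e_i^\pm=\Delta_i^\pm(a\wedge a_1)-\E\Delta_i^\pm(a\wedge a_1).
\]
Let $G_0=|\psi(\epsilon_1+a_1)|+|\psi(\epsilon_1-a_1)|$ and $G=G_0+\E G_0$. Then $|z_1|,|e_1^\pm|\le G$ at every level, and $\E G^{4m+1}<\infty$.

Let $\Omega$ be the event that \eqref{eq:H2} holds for $a=a_1$ and $r=1$. It depends on neither $x$ nor $f_o$, and $\Pr(\Omega)\to1$ by Lemma~\ref{L2}. For large $n$, Lemma~\ref{L1} with $w=1$ gives
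\begin{equation}\label{eq:Omega}
\|g\|_\infty\le\mu_1/\lambda\quad\text{on }\Omega .
\end{equation}
Define
\[
B(x)=\beta+\sup_{r\text{ dyadic}}\min(1,\beta^2r^{-2m})A_r(x).
\]
By \eqref{eq:Fub}, $\int_0^1B^2\le2\beta^2+4\sum_r\min(r^{2m},\beta^4r^{-2m})\le C\beta^2$.

Fix $x$ and a level $a\ge C_*\{\delta+B(x)\}$, where $C_*$ is a large constant. Let $w$ be the smallest number of the form $2^j$, $j\in\mathbb Z$, with $\lambda a\le c_0\bar\mu w^{2m}$. Then $\bar\mu w^{2m}/\lambda\le C_2a$, where $C_2=4^m/c_0$. We bound the probability of $\{|g(x)|>C_2a\}\cap\Omega$.

\emph{The case $w>1$.} Here $\lambda a>c_0\bar\mu$. Suppose that $a\le a_1$. Then $b=a/C_*$ lies in $(\beta,1]$, so $(b,1)$ is not feasible and $\lambda<b\mu(b)$. This gives $\lambda a<a_1^2\bar\mu/C_*\le c_0\bar\mu$, a contradiction. Thus $a>a_1$ and $\bar\mu=\mu_1$. By \eqref{eq:Omega}, $|g(x)|<a/c_0$ on $\Omega$, and the probability is zero.

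\emph{The case $w\le1$.} We first verify \eqref{eq:H1}. If it fails for some dyadic $r\ge w$, then $a<A_r\le r^{m-1/2}\le1$ and $c_0\mu(a)r^{2m}<\lambda A_r$. Put $b=c_0a$ and $\ell=r^{2m}/(aA_r)$. Then $\ell\ge r$, $b\le r^{m-1/2}$ and $\ell b\mu(b)<\lambda$. So $(b,\ell\wedge1)$ is feasible and $c_0^2a^2(\ell\wedge1)\le\beta^2$. If $\ell\ge1$, this gives $a\le\beta/c_0$. If $\ell<1$, it gives $a\le c_0^{-2}\beta^2r^{-2m}A_r$. As also $a<A_r$, in both cases $a\le c_0^{-2}B(x)$, which is false for large $C_*$. Hence \eqref{eq:H1} holds.

Put $k=nw$ and $y=\{a/(2\delta)\}^{1/2m}$. Since $\bar\mu\ge\mu_0$, \eqref{eq:mu0} gives
\[
(k\bar\mu)^{2m}\ge n^{2m}\lambda a\,\bar\mu^{2m-1}\ge(y/\mu_0)^{2m}.
\]
Thus $k\bar\mu\ge y/\mu_0$ and $k\bar\mu^2\ge y$. In particular, $k\ge y/\mu_1^2\ge C_0$ for large $C_*$. Lemma~\ref{L1}, and Lemma~\ref{L2} with $q=8m+2$ and $\eta=c_0\bar\mu/3$, now give
\[
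\Pr\{|g(x)|>C_2a,\ \Omega\}\le C\Bigl[y^{-4m-1}+\mu_0^{-1}\E\bigl\{G\min(1,\mu_0G/y)^{8m+1}\bigr\}\Bigr].
\]

We integrate this bound against $a\,da=8m\delta^2y^{4m-1}dy$. Since $\int_0^\infty y^{4m-1}\min(1,s/y)^{8m+1}dy=Cs^{4m}$,
\[
\E\{g(x)^2;\Omega\}\le C\{\delta+B(x)\}^2+C\delta^2\bigl(1+\mu_0^{4m-1}\E G^{4m+1}\bigr).
\]
Integration over $x$ gives $\E\{\|g\|_2^2;\Omega\}\le C(\delta^2+\beta^2)$, uniformly in $f_o\in\mathcal B$. \qed

\subsection*{Proofs of Theorem~\ref{T1}(b) and Corollary~\ref{Cor}}

For $I=[x-r,x+r]\subset[0,1]$ and $a>0$, put $\omega_I(t)=\omega\{(t-x)/r\}$, $C_3=2\|\omega^{(2m)}\|_1$ and
\[
\phi=\frac{\lambda a}{r^{2m}},\qquad W_I=\frac1{nr}\sum_i\psi(\epsilon_i+a)\omega_I(t_i),\qquad\Pi_I=\frac{2\lambda}r\int_If_o^{(m)}\omega_I^{(m)} .
\]

\begin{lemma}\label{L3}
If $W_I<\Pi_I-C_3\phi$, then $\|g\|_{\infty,I_{r/2}}\ge a$. If in addition $N_r(z)\le R\phi$ and $A_r\le Ra$, then $\int_Ig^2\ge c_Ra^2r$, where $c_R>0$ depends only on $m$ and $R$.
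\end{lemma}

\begin{proof}
Suppose that $|g|<a$ on $I_{r/2}$. Then $\zeta_i\le\psi(\epsilon_i+a)$ for $t_i\in I_{r/2}$. Taking $v=\omega_I$ in \eqref{eq:EL} and integrating by parts $m$ times gives $W_I\ge\Pi_I-C_3\phi$. This proves the first assertion.

Put $E_0=r^{-1}\int_Ig^2$, $E_j=r^{2j-1}\int\chi^{2j}|g^{(j)}|^2$ for $1\le j\le m$, and $E=\sum_{j<m}E_j$. One integration by parts gives $E_j\le CE_{j-1}^{1/2}(E_j^{1/2}+E_{j+1}^{1/2})$ for $1\le j<m$. By Young's inequality and induction on $j$, $E_j\le\theta E_{j+1}+C_\theta E_0$ for every $\theta>0$. Consequently $E\le\theta E_m+C_\theta E_0$ for every $\theta>0$.

Now take $v=\chi^{2m}g$ in \eqref{eq:EL}. We have $\zeta_ig_i\ge z_ig_i$, as well as
\[
|v^{(m)}-\chi^{2m}g^{(m)}|\le C\chi^m\sum_{j<m}r^{j-m}\chi^j|g^{(j)}|,\qquad
\|v\|_\infty+r^{1/2}\|v'\|_2\le C(E_0+E_1)^{1/2}.
\]
With \eqref{eq:parts} it follows that
\[
E_m\le C(E_mE)^{1/2}+C\{A_r+r^{2m}N_r(z)/\lambda\}(E_m+E)^{1/2},
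\]
and hence $E_m\le C(E_0+R^2a^2)$. Finally, Sobolev interpolation on $I_{r/2}$ gives $a^2\le\|g\|^2_{\infty,I_{r/2}}\le\theta E_m+C_\theta E_0$. Taking $\theta$ small in terms of $R$ shows that $E_0\ge c_Ra^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
Say that a quantity $s$ is \emph{attained} if $\Pr(\|g\|_2\ge cs)\ge c$ for some $f_o\in\mathcal B$. We use two elementary facts. First, if each of $J$ events has probability at least $p$, then with probability at least $p/2$ at least $pJ/2$ of them occur. Second, the reflection $(Y_i,\rho(x),\psi(x))\mapsto(-Y_i,\rho(-x),-\psi(-x))$ interchanges the two terms in the definition of $\mu$ and leaves the problem otherwise unchanged.

\emph{Step 1: the bias.} We claim that there is a constant $\theta\in(0,2^{-m}]$ such that $b\ell^{1/2}$ is attained for every feasible pair satisfying
\begin{equation}\label{eq:snr}
n^{2m}\lambda b\,\{\lambda/(b\ell)\}^{4m-1}\ge\theta^{-2}.
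\end{equation}
Set $a=\theta^2b$ and $r^{2m}=\theta^2b^2\ell$. Then $r\le\ell/2$ and $\phi=\lambda/(b\ell)\ge\mu(b)$, and \eqref{eq:snr} says that $nr\phi^2\ge1$.

If $nr<D$, then $b\ell^{1/2}\le C_\theta n^{-m}$. Some open interval of length $1/(n+1)$ contains no design point, and it supports an $f\in\mathcal B$ with $\|f\|_2\ge cn^{-m}$. Since $f_o=f$ and $f_o=-f$ generate the same data, $n^{-m}$ is attained.

If $nr\ge D$, reflect so that $\E\psi(\epsilon_1+b)=\mu(b)$. Take $\lfloor\ell/(2r)\rfloor$ non-overlapping intervals $I$ of radius $r$. Let $f_o=H\sum_I\omega_I$, with $H>0$ determined by $\|f_o^{(m)}\|_2=1$. Then $H\asymp r^m\ell^{-1/2}=a/\theta$. For each $I$, with constants independent of $\theta$,
\[
\Pi_I\ge\frac{c\phi}\theta,\qquad A_r\le\frac{Ca}\theta,\qquad\E W_I\le2D\phi,\qquad\Var W_I+\E N_r(z)^2\le\frac C{nr}\le C\phi^2 .
\]
Choose $\theta$ small and then $R$ large. By Chebyshev's inequality, all hypotheses of Lemma~\ref{L3} hold on each $I$ with probability at least $1/2$. Hence $\|g\|_2^2\ge ca^2\ell$ with probability at least $1/4$, which proves the claim.

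Now take a feasible pair with $b\ell^{1/2}\ge\beta/2$. If \eqref{eq:snr} holds, then $\beta$ is attained. If it fails, then $n^{2m}\lambda a\mu(a)^{4m-1}<1$ for $a=\theta^2b$, so that $\delta\ge\theta^2\beta/2$. In either case it remains only to show that $\delta$ is attained.

\emph{Step 2: the noise.} By (C3), there is a compact interval $U$ that contains no minimizer of $\rho$ and has $\Pr(\epsilon_1\in U)>0$. Choose $c_1>0$ and $0<a_0\le2^{-m}\theta$ so that $\psi(u+s)$ has constant sign and modulus at least $c_1$ for $u\in U$ and $|s|\le a_0$. Put $a=a_0\delta/a_1$; then $a<\min(\delta,a_0)$. Define $\phi$ by $n^{2m}\lambda a\phi^{4m-1}=1$, and $r$ by $\phi=\lambda ar^{-2m}$. Then $\mu(a)<\phi$ and $nr=\phi^{-2}$. Let $k_0$ be a large constant. There are three cases.

(1) Suppose $r>1/2$. Then $\lambda/a=\phi r^{2m}/a^2\ge\theta^{-2}\phi$. So $(a,1)$ is feasible and satisfies \eqref{eq:snr}, and $a$ is attained by Step 1.

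(2) Suppose $r\le1/2$ and $nr\ge k_0$. Take $f_o=0$ and reflect so that $\E\psi(\epsilon_1+a)=\mu(a)<k_0^{-1/2}$. Since $\E\psi(\epsilon_1+a)^2\ge c_1^2\Pr(\epsilon_1\in U)$, the variance of $\psi(\epsilon_1+a)$ is bounded away from zero. Its third absolute moment is bounded. For any $I$ of radius $r$ we thus have $\E W_I\le2D\phi$ and $\Var W_I\asymp\phi^2$. For large $k_0$, the Berry--Esseen theorem gives $\Pr(W_I<-C_3\phi)\ge2p$ with a constant $p>0$. Also, $\Pr\{N_r(z)>R\phi\}\le C/R^2\le p$ for large $R$. Lemma~\ref{L3}, applied on $\lfloor1/(2r)\rfloor$ non-overlapping intervals, shows that $a$ is attained.

(3) Suppose $nr<k_0$. Then $n^{2m}\lambda a=(nr)^{2m-1/2}$ is bounded above, and by \eqref{eq:mu0} it is bounded away from zero. Take $f_o=0$ and reflect so that $\psi$ is negative on $U$. Replace $r$ by $\Gamma/n$, where $\Gamma\ge2D$ is a constant so large that the new value $\phi=n^{2m}\lambda a\,\Gamma^{-2m}$ satisfies $C_3\phi<c_1/(2D)$. This $\phi$ is bounded away from zero. For any $I$ of radius $r$, all errors with $t_i\in I$ lie in $U$ with probability at least $\Pr(\epsilon_1\in U)^{2D\Gamma}$. On that event $W_I\le-c_1/(2D)$ and $N_r(z)\le C\le R\phi$ for a constant $R$. As in case (2), $a$ is attained.

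Since $a$ is a constant multiple of $\delta$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
We have $\mu(a)\asymp a^\alpha$ on $(0,a_1]$, and the order of $\delta$ follows from \eqref{eq:delta}. By \eqref{eq:beta},
\[
\beta\asymp\sup_{0<\ell\le1}\min\bigl\{\ell^m,\ \lambda^{1/(1+\alpha)}\ell^{1/2-1/(1+\alpha)}\bigr\}.
\]
For $\alpha\ge1$ the supremum is reached at $\ell=1$. For $\alpha<1$ it is reached where the two terms are equal. The resulting order of $\beta$ increases with $\lambda$, while that of $\delta$ decreases. Equating them gives the stated rates, at a value of $\lambda$ in the permitted range.
\end{proof}

\subsection*{Proofs of Theorems~\ref{T2} and~\ref{T3}}

Both upper bounds follow from the next lemma. As in \citet{MPC}, we first bound an error in which large deviations are discounted and then use a bound on the supremum norm.

\begin{lemma}\label{L4}
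Assume (C1) and (C2), and let $\gamma,\kappa,\xi>0$. Suppose that for each $a\in(0,\kappa]$ there are random vectors $e^\pm(a)$ with $\xi a+e_i^\pm(a)\le\Delta_i^\pm(a)$ such that, for all $x$ and all dyadic $w\ge C_0/n$,
\begin{align}
\E N_w^*(z)^2+\E N_w^*\{e^\pm(\kappa)\}^2&\le C(nw)^{-\gamma},\label{eq:E1}\\
\int_0^\kappa a\Pr\bigl[N_w^*\{e^\pm(a)\}>c_0\xi a/3\bigr]\,da&\le C(nw)^{-\gamma}.\label{eq:E2}
\end{align}
If $\lambda\to0$ and $\liminf h(nh)^\gamma>0$, then $\|g\|_{m,\lambda}^2=O_P\{\lambda+(nh)^{-\gamma}\}$ for every $f_o\in\W$.
\end{lemma}

\begin{proof}
Constants may depend on $f_o$ in this proof. Let $w$ be the smallest dyadic number with $\lambda\le c_0\xi w^{2m}$. Then $w\asymp h$ and $nw\to\infty$. Put $B(x)=\max_r(w/r)^{2m}A_r(x)$, the maximum being over dyadic $r\ge w$. By \eqref{eq:Fub}, $\int_0^1B^2\le C\lambda$.

If $B(x)\le a\le\kappa$, then \eqref{eq:H1} holds with $\bar\mu=\xi a$. By Lemma~\ref{L1}, $|g(x)|\le C_2a$ unless one of $N_w^*(z)$ and $N_w^*\{e^\pm(a)\}$ exceeds $c_0\xi a/3$. Integrating over $a$ and $x$, we obtain from \eqref{eq:E1} and \eqref{eq:E2} that
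\begin{equation}\label{eq:trunc}
\E\int_0^1\min(g^2,C_2^2\kappa^2)\le C\{\lambda+(nh)^{-\gamma}\}.
\end{equation}

Let $\Gamma\ge1$ be a power of two with $\kappa\Gamma^{2m}\ge\|f_o^{(m)}\|_2$. Then \eqref{eq:H1} holds at every $x$ for $a=\kappa$, $\bar\mu=\xi\kappa$ and $r\ge\Gamma w$. Apply Lemma~\ref{L1} with radius $\Gamma w$ at all multiples of $\Gamma w$ in $[0,1]$. By \eqref{eq:E1} and a union bound, for large $n$,
\[
\Pr\{\|g\|_\infty>C_2\kappa\Gamma^{2m}\}\le C(\Gamma w)^{-1}(n\Gamma w)^{-\gamma}\le C/\Gamma .
\]
Thus $\|g\|_\infty=O_P(1)$, and \eqref{eq:trunc} gives $\|g\|_2^2=O_P\{\lambda+(nh)^{-\gamma}\}$.

It remains to bound the $m$th derivative. Write $g=\sum_j\Lambda_jg$, where the $\Lambda_j$ are the piecewise linear hat functions with nodes $x_j=jw$. Sobolev's inequality gives $L_w^2\le C(w^{-1}\int_{I_w}g^2+Q_w^2)$. Hence, by \eqref{eq:parts} and the Schwarz inequality,
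\[
\Bigl|\frac1n\sum_iz_ig_i\Bigr|\le C\Bigl\{\sum_jwN_w(z;x_j)^2\Bigr\}^{1/2}\|g\|_{m,\lambda}=O_P\{(nh)^{-\gamma/2}\}\|g\|_{m,\lambda}.
\]
Taking $v=g$ in \eqref{eq:EL} and using $\zeta_ig_i\ge z_ig_i$, we find
\[
\lambda\|g^{(m)}\|_2^2\le\lambda\|f_o^{(m)}\|_2^2+O_P\{(nh)^{-\gamma/2}\}\|g\|_{m,\lambda}.
\]
Add $\|g\|_2^2$ to both sides and solve the quadratic inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $e_i^\pm(a)=\Delta_i^\pm(a)-\E\Delta_i^\pm(a)$, which is allowed because $\E\Delta_i^\pm(a)\ge\xi a$. By (C2), (C3$'$) and the definition of $N_r$, for $nr\ge D$,
\[
\E N_r(z)^2\le C(nr)^{-\gamma},\qquad\E N_r\{e^\pm(a)\}^2\le Ca^\nu(nr)^{-\gamma}.
\]
Summation over dyadic $r\ge w$ gives \eqref{eq:E1}. With Chebyshev's inequality it also gives \eqref{eq:E2}, because $\int_0^\kappa a^{\nu-1}da<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{(iv) implies (i) and (iii).} Choose $\xi,\kappa>0$ such that $\E\min\{\Delta_1^\pm(a),1/a\}\ge\xi a$ for $0<a\le\kappa$. Multiply $\min\{\Delta_i^\pm(a),1/a\}$ by the constant in $(0,1]$ that makes its mean $\xi a$, and call the result $\xi a+e_i^\pm(a)$. For each sign the $e_i^\pm(a)$ are i.i.d.\ and centered, with $|e_i^\pm(a)|\le1/a$ and variance at most $\xi$.

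Condition \eqref{eq:E1} with $\gamma=1$ follows as in the previous proof. By Lemma~\ref{L2} with $q=4$, the probability in \eqref{eq:E2} is at most $C\{(ka^2)^{-2}+(ka^2)^{-3}\}$, where $k=nw$. It is also at most one, so \eqref{eq:E2} holds with $\gamma=1$. As $h(nh)=n\lambda^{1/m}$, Lemma~\ref{L4} gives (i).

Moreover, $\pm\sum_i\psi(\epsilon_i\pm a)\ge n\xi a+\sum_i\{\pm z_i+e_i^\pm(a)\}$. By Chebyshev's inequality, this is positive for both signs with probability at least $1-C/(na^2)$. On that event all minimizers in (iii) lie in $[-a,a]$, which proves (iii).

Clearly (i) implies (ii). It remains to show that each of (ii) and (iii) implies (iv).

\emph{A common consequence of (ii) and (iii).} We claim that for every $p>0$ and all large $n$ there are numbers $a=a_n$, $k=k_n$ and non-random weights $\omega_i\in[0,1]$ such that
\begin{equation}\label{eq:common}
\Pr\Bigl\{\sum_i\omega_i\psi(\epsilon_i+a)<-C_3\sqrt k\quad\text{or}\quad\sum_i\omega_i\psi(\epsilon_i-a)>C_3\sqrt k\Bigr\}\le p .
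\end{equation}
Here $a_n\downarrow0$, $a_{n+1}/a_n\to1$, and $ka^2$ does not depend on $n$. At most $2Dk$ of the weights are non-zero, and at least $k/(2D)$ of them equal one.

Under (iii), take $k=n$, $\omega_i=1$ and $a=\Gamma n^{-1/2}$ with $\Gamma$ large. On the event in \eqref{eq:common} every minimizer has modulus at least $a$, so the claim holds.

Under (ii) we have $\lambda=(nh)^{-1}$. Take $r=\Gamma h$, $k=nr$ and $a=\Gamma^{2m-1/2}\lambda^{1/2}$ with $\Gamma\ge1$, so that $\phi=k^{-1/2}$. Consider $\lfloor1/(2r)\rfloor$ non-overlapping intervals $I$ of radius $r$. Sobolev's inequality on subintervals of length $h$ gives $\sum_I\|g\|_{\infty,I}^2\le Ch^{-1}\|g\|_{m,\lambda}^2$. The proportion of intervals with $\|g\|_{\infty,I}\ge a$ is therefore at most $C\Gamma^{2-4m}\|g\|_{m,\lambda}^2/\lambda$. By (ii), the expected proportion is at most $p$ when $\Gamma$ is large. So some $I$ has $\Pr(\|g\|_{\infty,I}\ge a)\le p$. The first part of Lemma~\ref{L3} and its reflection give \eqref{eq:common} with $\omega_i=\omega_I(t_i)$.

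\emph{The variance is finite.} We need only treat the case $\E\Delta_1^\pm(a)=O(a)$. Take $p=1/4$. Since $\E\sum_i\omega_i\Delta_i^\pm(a)\le Cka\le C\sqrt k$, Markov's inequality and \eqref{eq:common} show that $\Pr(|\sum_i\omega_iz_i|\le s/2)\ge1/2$ for some $s=C\sqrt k$. The concentration inequality of \citet{Esseen} states that, with an absolute constant $C$,
\[
\sup_y\Pr(y\le z_1+\dots+z_j\le y+s)\le Cs\bigl[j\,\E\min\{(z_1-z_2)^2,s^2\}\bigr]^{-1/2}.
\]
Apply it to the $j\ge k/(2D)$ terms of weight one, conditionally on the others. It follows that $\E\min\{(z_1-z_2)^2,s^2\}$ stays bounded as $n\to\infty$. Since $s\to\infty$, we get $\E z_1^2<\infty$.

\emph{Condition \eqref{eq:crit} holds.} By (C3), $\E z_1^2>0$. The Lindeberg central limit theorem gives
\[
\Pr\Bigl\{\sum_i\omega_iz_i<-(C_3+1)\sqrt k\Bigr\}\ge2p
\]
for large $n$, where $p>0$ depends only on $C_3$, $D$ and $\E z_1^2$. Using \eqref{eq:common} with this $p$, we obtain $\Pr\{\sum_i\omega_i\Delta_i^+(a)\ge\sqrt k\}\ge p$. By subadditivity of $y\mapsto\min(y,\sqrt k)$ on $[0,\infty)$,
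\[
p\sqrt k\le2Dk\,\E\min\{\Delta_1^+(a),\sqrt k\}.
\]
Since $\sqrt k$ is a constant multiple of $1/a$, this gives $\E\min\{\Delta_1^+(a_n),1/a_n\}\ge ca_n$. Monotonicity of $\Delta_1^+$ and $a_{n+1}/a_n\to1$ extend the bound to all small $a$. The argument for $\Delta_1^-$ is the same.
\end{proof}

\subsection*{Proof of Proposition~\ref{P}}

The score is odd and continuously differentiable, with $0<\psi'\le1$. This gives (A1)--(A4) and the statement about moments, and (A5) holds for $t_i=i/n$. Since $\vartheta<1/2$, we have $\lambda\le(nh)^{-1}$. It therefore suffices to show that $nh\|g\|_2^2\to\infty$ in probability.

By \eqref{eq:EL}, $g$ is a polynomial of degree less than $2m$ on each interval $[(i-1)/n,i/n]$. So if $\|g\|_\infty>n$, then $\|g\|_2^2\ge cn$. If $\|g\|_\infty\le n$, then $|\zeta_i-z_i|\le2\log(1+n)$ for all $i$.

Put $Z=n^{1/p}/\log n$ and $r=Z/(n\log^2n)$. With probability tending to one there is an index $i$ with $t_i\in[1/4,3/4]$ and $z_i>Z$. Let $i_*$ be the first such index and $I=[t_{i_*}-r,t_{i_*}+r]$. Given $i_*$, the other $|z_i|$ have bounded conditional means, so their sum over $t_i\in I$ is $O_P(nr)=o_P(Z)$. Also, $nr\log n=o(Z)$. Hence, outside an event of vanishing probability, $\|g\|_\infty\le n$ implies $\sum_i\zeta_i\omega_I(t_i)\ge Z/2$. In that case \eqref{eq:EL} with $v=\omega_I$ and integration by parts give
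\[
\frac Z{2n}\le2\lambda\|g\|_2\|\omega_I^{(2m)}\|_2=C\lambda r^{1/2-2m}\|g\|_2 .
\]
Consequently,
\[
nh\|g\|_2^2\ge c\,(\log n)^{-C}\,n^{(4m+1)/p-1-(4m-1)\vartheta}.
\]
The exponent of $n$ is positive by the assumption on $\vartheta$. \qed

\begin{thebibliography}{99}
\small

\bibitem[Avellaneda and Lin(1987)]{AL}
Avellaneda, M. and Lin, F.-H. (1987). Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40, 803--847.

\bibitem[Chatterjee(2024)]{Ch}
Chatterjee, S. (2024). Minmax trend filtering: generalizations of total variation denoising via a local minmax/maxmin formula. arXiv:2410.03041.

\bibitem[Cox(1983)]{Cox}
Cox, D. D. (1983). Asymptotics for M-type smoothing splines. \emph{Ann. Statist.} 11, 530--551.

\bibitem[Eggermont and LaRiccia(2009)]{EL}
Eggermont, P. P. B. and LaRiccia, V. N. (2009). \emph{Maximum Penalized Likelihood Estimation, Volume II: Regression}. Springer.

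\bibitem[Esseen(1968)]{Esseen}
Esseen, C.-G. (1968). On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 290--308.

\bibitem[Ferger(2025)]{Ferger}
Ferger, D. (2025). Minimizers of convex U-processes and their domains of attraction. \emph{Theory Stoch. Process.} 29(45), no.~2, 1--29.

\bibitem[Ghoshal and Chatterjee(2026)]{GC}
Ghoshal, D. and Chatterjee, S. (2026). An exact pointwise characterization for total variation denoising in quantile regression. arXiv:2605.01237.

\bibitem[Giaquinta(1983)]{Gia}
Giaquinta, M. (1983). \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press.

\bibitem[Hall and Hart(1990)]{HH}
Hall, P. and Hart, J. D. (1990). Nonparametric regression with long-range dependence. \emph{Stochastic Process. Appl.} 36, 339--351.

\bibitem[Huber(1979)]{Huber}
Huber, P. J. (1979). Robust smoothing. In \emph{Robustness in Statistics}. Academic Press.

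\bibitem[Kalogridis(2020)]{K20}
Kalogridis, I. (2020). Asymptotics for M-type smoothing splines with non-smooth objective functions. arXiv:2002.04898.

\bibitem[Kalogridis(2026)]{K26}
Kalogridis, I. (2026). Generalized nonparametric regression in reproducing kernel Hilbert spaces: consistency and rates of convergence. arXiv:2606.22993.

\bibitem[Knight(1998)]{Knight}
Knight, K. (1998). Limiting distributions for $L_1$ regression estimators under general conditions. \emph{Ann. Statist.} 26, 755--770.

\bibitem[Madrid Padilla and Chatterjee(2020)]{MPC}
Madrid Padilla, O. H. and Chatterjee, S. (2020). Risk bounds for quantile trend filtering. arXiv:2007.07472.

\bibitem[Steinwart and Christmann(2011)]{SC}
Steinwart, I. and Christmann, A. (2011). Estimating conditional quantiles with the help of the pinball loss. \emph{Bernoulli} 17, 211--225.

\bibitem[van de Geer(2002)]{vdG}
van de Geer, S. (2002). M-estimation using penalties or sieves. \emph{J. Statist. Plann. Inference} 108, 55--69.

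\bibitem[Wang(1996)]{Wang}
Wang, Y. (1996). Function estimation via wavelet shrinkage for long-memory data. \emph{Ann. Statist.} 24, 466--484.

\end{thebibliography}

\end{document}
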